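\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label={\upshape(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{enur}{\begin{enumerate}[label={\upshape(\roman*)}]}{\end{enumerate}}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
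\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ov}{\overline}
\newcommand{\iso}{\cong}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\xr}[1]{\xrightarrow{\,#1\,}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Localization of Grothendieck monoids beyond the admissible case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enomoto and Saito showed that the Grothendieck monoid of the localization of an
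extriangulated category is the expected quotient monoid for biresolving
subcategories, and for certain percolating subcategories when every morphism is
admissible. We prove this formula under much weaker, one-sided hypotheses. In
particular, we remove the admissibility assumption and solve the saturation
problem which they left open. Next, for a hereditary subcategory of a
triangulated category, we show that the exact localization by every thick
subcategory exists and satisfies the formula, although a calculus of fractions
may fail. Finally, we show that the conditions of Nakaoka--Ogawa--Sakai alone do
not imply the formula: every abelian group occurs as the homology of the
associated sequence of Grothendieck groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\CC$ be an extriangulated category in the sense of Nakaoka--Palu \cite{NP}.
Its \emph{Grothendieck monoid} $\M(\CC)$ is generated by the isomorphism classes
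of objects, subject to $[0]=0$ and $[Y]=[X]+[Z]$ for each conflation
$X\to Y\to Z\dto$. Its group completion is the Grothendieck group $\K_0(\CC)$.
For a thick subcategory $\NN$, put $\M_\NN:=\{[N]\mid N\in\NN\}$. This paper
studies when a localization $Q\colon\CC\to\CC/\NN$ induces an isomorphism
\begin{equation}\label{eq:main}
  \M(\CC)/\M_\NN\xr{\sim}\M(\CC/\NN).
\end{equation}

Let $\LL$ be the class of inflations with cone in $\NN$, let $\RR$ be the class of
deflations with cocone in $\NN$, and let $S$ be the class of their finite
compositions. Nakaoka--Ogawa--Sakai \cite{NOS} constructed $\CC/\NN$ under
assumptions on $S$ which we recall as Condition \ref{cond:NOS}. Enomoto--Saito
\cite[Theorem 4.17]{ES} proved \eqref{eq:main} when this condition holds and $S$
is \emph{saturated}, that is, contains every morphism inverted by $Q$. Their
localization theorem \cite[Theorem C]{ES} comes from verifying saturation in two
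cases: when $\NN$ is biresolving, and when the four conditions (EL1)--(EL4) of
Definition \ref{def:EL} hold.

The last condition (EL4) is a severe one. It says that every morphism in $\CC$ is
admissible, so an exact category satisfying it is abelian. Whether (EL1)--(EL3)
already imply saturation is left open before \cite[Proposition 4.26]{ES}.
Saturation is also assumed by Ogawa--Shah \cite{OS} in their proof of the
resulting exact sequence of Grothendieck groups.

Our first result removes (EL4), and it also applies to one-sided situations. We
state it for \emph{quotient functors} (Definition \ref{def:quot}), which include
the localizations of \cite{NOS} and those of Schlichting \cite{Sch}.

\begin{theoremi}[= Corollaries \ref{cor:EL} and \ref{cor:WIC}]\label{thm:A}
Let $\NN$ be a thick subcategory of a skeletally small extriangulated category
$\CC$.
\begin{enumerate}
\item If {\upshape(EL1)--(EL3)} hold, then $S$ is saturated and \eqref{eq:main}
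is an isomorphism.
\item Suppose that $\CC$ is weakly idempotent complete and that one of the
following, or its dual, holds.
\begin{enur}
\item $\CC$ is an exact category, and each morphism $N\to X$ with $N\in\NN$
factors through an inflation $N'\to X$ with $N'\in\NN$.
\item Each object of $\CC$ has an inflation to an object of $\NN$.
\item $\CC$ is hereditary.
\end{enur}
Then every quotient functor $Q\colon\CC\to\DD$ by $\NN$ induces an isomorphism
$\M(\CC)/\M_\NN\iso\M(\DD)$.
\end{enumerate}
\end{theoremi}

All of these are instances of Theorem \ref{thm:monoid}, which also contains both
cases of \cite[Theorem C]{ES}. Its proof does not pass through saturation. We
show that a morphism inverted by the localization can be turned into a split
monomorphism by changing its source and target along morphisms in $S$.

For exact categories, saturation is known for \emph{admissibly} percolating
subcategories by Henrard--van Roosmalen \cite{HR}; such subcategories are
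necessarily abelian. There are also localization theorems in higher $K$-theory
under related one-sided hypotheses, due to Schlichting \cite{Sch} and, for exact
$\infty$-categories, to Winges \cite{Win} and Harpaz--Marlowe \cite{HM}. In
degree zero they concern the group $\K_0$, which does not determine the monoid.

In the hereditary case, Condition \ref{cond:NOS} fails already for a quiver of
type $A_3$ (Example \ref{ex:A3}). Our second result shows that the localization
exists nevertheless.

\begin{theoremi}[$\subseteq$ Theorem \ref{thm:hered}]\label{thm:B}
Let $\TT$ be a skeletally small triangulated category and $\CC$ a subcategory
closed under extensions and direct summands with $\TT(\CC,\CC[i])=0$ for
$i\ge2$. Then for every thick subcategory $\NN$ of $\CC$, the exact localization
$Q\colon\CC\to\CC/\NN$ exists, its kernel is $\NN$, and \eqref{eq:main} is an
isomorphism.
\end{theoremi}

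This applies to hereditary abelian categories and to the homotopy category of
two-term complexes of finitely generated projective modules over any ring. The
closest earlier existence result is due to B{\o}rve \cite{Bor} (see also
\cite{BK}). It treats thick subcategories generated by suitable rigid
subcategories, without an ambient triangulated category. Localizations of
hereditary categories also appear in \cite[Theorem 2.11]{GNP}, where the
conditions of \cite{NOS} are assumed.

These results suggest asking whether saturation can simply be deleted from
\cite[Theorem 4.17]{ES}. It cannot, even for Grothendieck groups.

\begin{theoremi}[$\subseteq$ Theorem \ref{thm:counter}]\label{thm:C}
For every abelian group $G$, there are a Krull--Schmidt extriangulated category
$\CC$ and a Serre subcategory $\NN$ satisfying Condition \ref{cond:NOS} and
$\Ker Q=\NN$ such that the homology of
\[
  \K_0(\NN)\longrightarrow\K_0(\CC)\longrightarrow\K_0(\CC/\NN)
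\]
is isomorphic to $G$.
\end{theoremi}

We also give a presentation of $\M(\CC/\NN)$ which is valid under Condition
\ref{cond:NOS} alone (Proposition \ref{prop:summand}).

\medskip
\noindent{\bf Organization.}
Section \ref{sec:2} fixes the terminology on localization. Theorems \ref{thm:A},
\ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:3}, \ref{sec:4} and
\ref{sec:5} respectively. Section \ref{sec:6} records two remaining questions.

\medskip
\noindent{\bf Conventions.}
Categories are skeletally small and monoids are commutative. Unless stated
otherwise, subcategories are full, additive and closed under isomorphisms. For a
submonoid $H$ of a monoid $M$, the quotient $M/H$ identifies $x$ and $y$ when
$x+h=y+h'$ for some $h,h'\in H$. An additive category is \emph{weakly idempotent
complete} if each split monomorphism is the inclusion of a direct summand. We use
the calculus of fractions as in \cite[Chapter I]{GZ}. A \emph{left} fraction has
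the form $s^{-1}f$, and under a calculus of left fractions, $f$ and $g$ become
equal if and only if $sf=sg$ for some $s$ in the given class.

\section{Preliminaries on localization}\label{sec:2}

In this section and the next, $\CC=(\CC,\E,\mathfrak{s})$ is an extriangulated
category and $\NN$ is a \emph{thick} subcategory, that is, $\NN$ is closed under
direct summands and satisfies 2-out-of-3 for conflations. For example, a
\emph{Serre} subcategory, which contains the middle term of a conflation if and
only if it contains both end terms, is thick.

\subsection{The class of morphisms attached to a thick subcategory}
Let $\LL$, $\RR$ and $S$ be as in the introduction, and let
$\gamma\colon\CC\to\CC[S^{-1}]$ be the localization of the underlying category.
Let $\ov\CC$ be the quotient of $\CC$ by the morphisms factoring through $\NN$,
and denote images in $\ov\CC$ by a bar. We write $f\equiv g$ if $\ov f=\ov g$.
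Two objects are \emph{$S$-connected} if they are joined by a zigzag of morphisms
in $S$.

The following facts are standard; see \cite[Lemmas 3.2 and 4.7]{NOS} for (4) and
(5).

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item Each of $\LL$, $\RR$ and $S$ contains the isomorphisms and is closed under
compositions and finite direct sums.
\item If $\ell\in\LL$ and $f$ have the same source, there is a weak pushout square
$f'\ell=\ell'f$ with $\ell'\in\LL$. If $r\in\RR$ and $f$ have the same target,
there is a weak pullback square $rf'=fr'$ with $r'\in\RR$.
\item If $\ell\in\LL$ and $r\in\RR$ have the same source, then $r'\ell=\ell'r$ for
some $r'\in\RR$ and $\ell'\in\LL$.
\item In $\ov\CC$, the morphisms in $\ov\LL$ are epimorphisms and those in
$\ov\RR$ are monomorphisms.
\item If $f\equiv g$, then $\gamma(f)=\gamma(g)$, and $f\in S$ if and only if
$g\in S$. In particular, $\CC[S^{-1}]=\ov\CC[\ov S{}^{-1}]$.
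\item If $X$ and $Y$ are $S$-connected, then they have the same class in
$\M(\CC)/\M_\NN$, and $X\in\NN$ if and only if $Y\in\NN$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) and (3) follow from (ET4), its dual and the additivity of the realization.
(2) is \cite[Proposition 1.20]{LN} and its dual. For (6) it is enough to consider
one morphism in $\LL$ or $\RR$, where the claim is clear.

(4) Suppose that $h\ell=ba$, where the target of $a$ is in $\NN$. The weak pushout
of $\ell$ along $a$ is an object of $\NN$, and $h$ factors through it. The claim
for $\RR$ is dual.

(5) Write $g=f+ba$ with $X\xr{a}N\xr{b}Y$ and $N\in\NN$. Then
$g=\sm{1&b}(f\oplus1_N)\sm{1\\a}$, whose outer factors lie in $\RR$ and $\LL$.
Thus $f\in S$ implies $g\in S$. Both $\sm{1&b}$ and $\sm{1&0}$ are retractions of
the inclusion $Y\to Y\oplus N$, which lies in $\LL$. Hence $\gamma$ identifies
them, and $\gamma(f)=\gamma(g)$.
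\end{proof}

\subsection{Quotient functors}
The \emph{exact localization} of $\CC$ by $\NN$ is an exact functor
$Q\colon\CC\to\CC/\NN$ annihilating $\NN$ through which every exact functor
annihilating $\NN$ factors uniquely. An exact functor annihilates $\NN$ if and
only if it inverts $S$; see the proof of \cite[Proposition 4.3]{ES}.

\begin{definition}\label{def:quot}
An exact functor $Q\colon\CC\to\DD$ is a \emph{quotient functor by $\NN$} if it
has the following properties.
\begin{enur}
\item $Q$ inverts $S$ and induces an equivalence $\CC[S^{-1}]\to\DD$.
\item Every conflation in $\DD$ is isomorphic, as a complex, to the image of a
conflation in $\CC$.
\end{enur}
\end{definition}

The next condition is \cite[Condition 4.4]{ES}, with its first item in the
equivalent form given by \cite[Lemma 3.2]{NOS}.

\begin{condition}\label{cond:NOS}
\leavevmode
\begin{enumerate}[label={\upshape(N\arabic*)}]
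\item If $\ov f$ is an isomorphism, then $f\in S$.
\item $\ov S$ satisfies 2-out-of-3 for compositions.
\item $\ov S$ admits calculi of left and right fractions in $\ov\CC$.
\item The morphisms $\ov{uxs}$ with $s,u\in S$ and $x$ an inflation are closed
under compositions, and likewise for deflations.
\end{enumerate}
\end{condition}

\begin{definition}\label{def:EL}
We call $\NN$ \emph{biresolving} if each object has an inflation to, and a
deflation from, an object of $\NN$. As in \cite{ES}, we also consider the
following conditions.
\begin{enumerate}[label={\upshape(EL\arabic*)}]
\item $\NN$ is \emph{percolating}: each morphism factoring through $\NN$ is a
deflation to an object of $\NN$ followed by an inflation.
\item Each split monomorphism which is invertible in $\ov\CC$ is the inclusion of
a direct summand with complement in $\NN$.
\item If $xh=0$ for an inflation $x$, or $hy=0$ for a deflation $y$, then
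$h\equiv0$.
\item Each morphism in $\CC$ is \emph{admissible}, that is, a deflation followed
by an inflation.
\end{enumerate}
\end{definition}

\begin{fact}[{\cite{NOS}; see \cite[Facts 4.5, 4.12, 4.13 and Corollary 4.22]{ES}}]
\label{fact:NOS}
\leavevmode
\begin{enumerate}
\item Under Condition \ref{cond:NOS}, the exact localization exists and is a
quotient functor by $\NN$.
\item {\upshape(EL1)--(EL3)} imply Condition \ref{cond:NOS}.
\item If $\NN$ is biresolving, then Condition \ref{cond:NOS} holds, and every
morphism in $\ov S$ is a monomorphism and an epimorphism.
\end{enumerate}
\end{fact}

\section{The Grothendieck monoid of a quotient}\label{sec:3}

In this section we prove Theorem \ref{thm:monoid} and deduce Theorem \ref{thm:A}
from it. We use the following hypotheses.

\begin{condition}\label{cond:new}
\leavevmode
\begin{enumerate}
\item[(W)] Either $\CC$ is weakly idempotent complete, or (N1) holds and every
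morphism in $\ov S$ is a monomorphism and an epimorphism.
\item[(F)] $\LL\circ\RR\subseteq\RR\circ\LL$, or equivalently, $S=\RR\circ\LL$.
\item[(O)] Every morphism in $\ov\RR$ is an epimorphism. Moreover, if $r\in\RR$ and
$f$ have the same source, then $uf\equiv f'r$ for some $u\in\RR\circ\LL$ and some
$f'$.
\end{enumerate}
The conditions (W) and (F) are self-dual. We denote the dual of (O) by
(O$^\op$).
\end{condition}

\subsection{Morphisms in the localization}
We first describe $\CC[S^{-1}]$. Under (F), the class $\ov S$ need not admit a
calculus of fractions, so we invert it in two steps.

\begin{proposition}\label{prop:fractions}
Assume {\upshape(F)} or {\upshape(O)}. Then $\CC[S^{-1}]$ and $\gamma$ are
additive, and the following hold.
\begin{enumerate}
\item Every morphism in $\CC[S^{-1}]$ has the form
$\gamma(s)^{-1}\gamma(f)\gamma(r)^{-1}$ with $s\in S$ and $r\in\RR$.
\item If $\gamma(f)=\gamma(g)$, then $sfr\equiv sgr$ for some $s\in S$ and
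$r\in\RR$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (O). The Ore condition for left fractions holds for morphisms in $\ov\LL$
by Lemma \ref{lem:basic} (2) and for those in $\ov\RR$ by (O), and hence for their
compositions. The cancellation condition holds since $\ov S$ consists of
epimorphisms. Thus $\ov S$ admits a calculus of left fractions, and the claims
hold with $r=1$.

Assume (F). By Lemma \ref{lem:basic} (2) and (4), the class $\ov\LL$ admits a
calculus of left fractions. Let
$\gamma_1\colon\CC\to\CC_1:=\ov\CC[\ov\LL{}^{-1}]$ be the resulting additive
functor. We claim that $\gamma_1(S)$ admits a calculus of right fractions in
$\CC_1$.

Let $s\colon Y'\to Y$ be in $S$, and let
$\varphi=\gamma_1(\ell)^{-1}\gamma_1(f)\colon X\to Y$ with $\ell\in\LL$. By (F) we
can write $\ell s=r\ell'$ with $r\in\RR$ and $\ell'\in\LL$. Choose a square
$rf'=fr'$ with $r'\in\RR$. Then
\[
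  \varphi\,\gamma_1(r')=\gamma_1(s)\,\gamma_1(\ell')^{-1}\gamma_1(f'),
\]
which is the Ore condition.

For the cancellation condition, it suffices to show that $\gamma_1(r)$ is a
monomorphism for $r\in\RR$. Suppose $\gamma_1(r)\varphi=0$, where
$\varphi=\gamma_1(\ell)^{-1}\gamma_1(f)$. Lemma \ref{lem:basic} (3) gives
$r_1\ell=\ell_1r$ with $r_1\in\RR$ and $\ell_1\in\LL$. Then
$\gamma_1(r_1f)=\gamma_1(\ell_1r)\varphi=0$, so $\ell_2r_1f\equiv0$ for some
$\ell_2\in\LL$. By (F), we have $\ell_2r_1=r_3\ell_3$ with $r_3\in\RR$ and
$\ell_3\in\LL$. Since $\ov{r_3}$ is a monomorphism, $\ell_3f\equiv0$. Thus
$\varphi=0$, and the claim is proved.

Now $\CC[S^{-1}]=\CC_1[\gamma_1(S)^{-1}]$, and each morphism in $\gamma_1(S)$ is an
isomorphism followed by a morphism in $\gamma_1(\RR)$. Combining the two calculi
of fractions gives all the assertions.
\end{proof}

\subsection{Reduction to split monomorphisms}
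Let $\sim$ be the equivalence relation on morphisms of $\CC$ generated by
\[
  f\sim f'\quad\text{if $vf\equiv f'u$ for some $u,v\in S$}.
\]
If $f\sim f'$, then their sources are $S$-connected, so are their targets, and
$\gamma(f)$ is invertible if and only if $\gamma(f')$ is. The next lemma needs no
hypothesis on the thick subcategory $\NN$.

\begin{lemma}\label{lem:strip}
Let $X\xr{f}Y\xr{g}Z$ be morphisms. Suppose that $gf\equiv h\ell$ with
$\ell\in\LL$, or that $gf\equiv rh$ with $r\in\RR$. Then $h=g_1f_1$ for some $g_1$
and some $f_1\sim f$.
\end{lemma}
\begin{proof}
The right hand side of the given congruence equals $gf+ba$ for some
$X\xr{a}N\xr{b}Z$ with $N\in\NN$. Since the projection $Y\oplus N\to Y$ lies in
$\RR$, we have $\sm{f\\a}\sim f$. Replacing $f$ and $g$ by $\sm{f\\a}$ and
$\sm{g&b}$, we may assume that the congruence is an equality.

If $gf=h\ell$, take a weak pushout $f_1\ell=\ell'f$ with $\ell'\in\LL$. Then
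$f_1\sim f$, and the weak pushout property gives $g_1$ with $g_1f_1=h$. If
$gf=rh$, take a weak pullback $rg_1=gr'$ with $r'\in\RR$. It gives $f_1$ with
$g_1f_1=h$ and $r'f_1=f$, so $f_1\sim f$.
\end{proof}

The following is the key step.

\begin{proposition}\label{prop:key}
Assume {\upshape(F)} or {\upshape(O)}. If $gf\in S$, then $f\sim j$ for some split
monomorphism $j$.
\end{proposition}
\begin{proof}
In this proof, the letters $\ell$ and $r$, with any decoration, denote morphisms
in $\LL$ and $\RR$. Under (F) we have $gf=r\ell$, and two applications of Lemma
\ref{lem:strip} reduce the right hand side to an identity.

Assume (O). Write $gf=\ell_nr_n\cdots\ell_1r_1\ell_0$, and argue by induction on
$n$. By Lemma \ref{lem:strip} we may assume $\ell_0=1$, which settles the case
$n=0$. Let $n>0$, and write $gf=sr_1$ with $s=\ell_nr_n\cdots r_2\ell_1$. Apply
(O) to $r_1$ and $f$, then Lemma \ref{lem:basic} (2) to the resulting $\ell$ and
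$g$, and then (O) to the resulting $r$ and $g'$. We obtain
\[
  r\ell f\equiv f_1r_1,\qquad g'\ell=\ell'g,\qquad r''\ell''g'\equiv g_1r .
\]
The first relation shows $f_1\sim f$. Moreover,
\[
  g_1f_1r_1\equiv g_1r\ell f\equiv r''\ell''g'\ell f
  =r''\ell''\ell'gf=r''\ell''\ell'sr_1 .
\]
As $\ov{r_1}$ is an epimorphism, $g_1f_1\equiv r''\ell''\ell's$. Lemma
\ref{lem:strip} now gives $f_2\sim f_1$ and $g_2$ with
\[
  g_2f_2=(\ell''\ell'\ell_n)\,r_n\cdots r_2\ell_1 .
\]
This expression has $n-1$ factors from $\RR$, so the induction hypothesis applies
to $f_2$.
\end{proof}

\begin{theorem}\label{thm:iso}
Assume {\upshape(W)} and one of {\upshape(F)}, {\upshape(O)} and
{\upshape(O$^\op$)}. Then the following hold.
\begin{enumerate}
\item If $\gamma(f)$ is an isomorphism, then $f\sim s$ for some $s\in S$.
\item Two objects are isomorphic in $\CC[S^{-1}]$ if and only if they are
$S$-connected. In particular, $\Ker\gamma=\NN$.
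\item $S$ is saturated if and only if it satisfies 2-out-of-3 for compositions.
\end{enumerate}
\end{theorem}
\begin{proof}
The conclusions are self-dual, so we may assume (F) or (O).

(1) By Proposition \ref{prop:fractions} (1), we can write
$\gamma(f)^{-1}=\gamma(s)^{-1}\gamma(g)\gamma(r)^{-1}$. Choose a square $rf'=fr'$
with $r'\in\RR$. Then $\gamma(gf')=\gamma(sr')$, so Proposition
\ref{prop:fractions} (2) gives $s_1\in S$ and $r_1\in\RR$ with
\[
  (s_1g)(f'r_1)\equiv s_1sr'r_1 .
\]
The left hand side lies in $S$ by Lemma \ref{lem:basic} (5). Proposition
\ref{prop:key} therefore gives a split monomorphism $j$ with
$f\sim f'\sim f'r_1\sim j$. Note that $\gamma(j)$ is invertible. We show that
$j\in S$.

Suppose first that $\CC$ is weakly idempotent complete, so that $j$ is an
inclusion $X\to X\oplus C$. Then $\gamma(1_C)=0$. By Proposition
\ref{prop:fractions} (2), there are $r_2\colon C'\to C$ in $\RR$ and
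$s_2\colon C\to Z$ in $S$ with $s_2r_2\equiv0$. Hence the composition
$C'\to0\to Z$ lies in $S$. By Proposition \ref{prop:key}, the morphism $C'\to0$ is
equivalent to a split monomorphism $C''\to N$. The object $N$ is $S$-connected to
$0$, so $N\in\NN$. Its direct summand $C''$ then lies in $\NN$. As $C$ is
$S$-connected to $C''$, we obtain $C\in\NN$ and $j\in\LL$.

Suppose next that the second alternative in (W) holds, and let $p$ be a
retraction of $j$. Then $\gamma(jp)=\gamma(1)$, so $s_2jpr_2\equiv s_2r_2$ for some
$s_2,r_2\in S$. Cancelling gives $jp\equiv1$. Thus $\ov j$ is invertible, and
$j\in S$ by (N1).

(2) If $\gamma(s)^{-1}\gamma(f)\gamma(r)^{-1}$ is invertible, then so is
$\gamma(f)$, and the source and target of $f$ are $S$-connected by (1). The
converse is clear. The last claim follows from Lemma \ref{lem:basic} (6).

(3) A saturated class satisfies 2-out-of-3. Conversely, if $S$ satisfies
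2-out-of-3, then it is closed under $\sim$ by Lemma \ref{lem:basic} (5), so it is
saturated by (1).
\end{proof}

We now obtain the main result of this section. The passage from zigzags to
monoids is the argument of \cite[Lemma 4.18 and Theorem 4.17]{ES}.

\begin{theorem}\label{thm:monoid}
Assume {\upshape(W)} and one of {\upshape(F)}, {\upshape(O)} and
{\upshape(O$^\op$)}, and let $Q\colon\CC\to\DD$ be a quotient functor by $\NN$.
Then $\Ker Q=\NN$, and $Q$ induces an isomorphism
\[
  \M(\CC)/\M_\NN\xr{\sim}\M(\DD).
\]
Consequently, $\K_0(\NN)\to\K_0(\CC)\to\K_0(\DD)\to0$ is exact.
\end{theorem}
\begin{proof}
We have $\Ker Q=\NN$ by Theorem \ref{thm:iso} (2), so the homomorphism exists. For
$D\in\DD$, choose $X\in\CC$ with $QX\iso D$, and let $\psi(D)$ be the class of $X$
in $\M(\CC)/\M_\NN$. By Theorem \ref{thm:iso} (2) and Lemma \ref{lem:basic} (6),
this depends only on the isomorphism class of $D$. We have $\psi(0)=0$, and $\psi$
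is additive on conflations by Definition \ref{def:quot} (ii). Hence $\psi$ induces
the inverse homomorphism. The last claim follows because group completion is a
left adjoint, and so preserves cokernels.
\end{proof}

\begin{remark}
The proof uses no axiom of $\DD$. The isomorphism therefore holds for
$\DD=\CC[S^{-1}]$ even when this category is not extriangulated, if we define
$\M(\DD)$ using the images of conflations as relations.
\end{remark}

\subsection{Applications}
We give criteria for (O) and (F). Hypothesis (a) of the first lemma is the
filtering condition of Schlichting \cite{Sch}, and hypothesis (a) of the second
goes back to Keller \cite[Section 12]{Kel}.

\begin{lemma}\label{lem:O}
The condition {\upshape(O)} holds if both of the following do.
\begin{enumerate}[label={\upshape(\alph*)}]
\item Each morphism $N\to X$ with $N\in\NN$ factors through an inflation $N'\to X$
with $N'\in\NN$.
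\item If $hr=0$ and $r\in\RR$, then $h\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (a), for each morphism $a\equiv0$ there is $r'\in\RR$ with $r'a=0$. Let
$N\xr{i}X\xr{r}X'\dto$ be a conflation with $N\in\NN$. Given $f\colon X\to Y$,
choose $r'\in\RR$ with $r'fi=0$. Then $r'f$ factors through $r$.

Next, let $hr\equiv0$, and choose $r'\in\RR$ with $r'hr=0$. Then $r'h\equiv0$ by
(b), and $h\equiv0$ by Lemma \ref{lem:basic} (4). Thus $\ov r$ is an epimorphism.
\end{proof}

\begin{lemma}\label{lem:F}
The condition {\upshape(F)} holds if one of the following does.
\begin{enumerate}[label={\upshape(\alph*)}]
\item For each inflation $i\colon N\to X$ with $N\in\NN$, there is
$a\colon X\to I$ with $I\in\NN$ such that $ai$ is an inflation.
\item $\E(\ell,N)$ is surjective for all $\ell\in\LL$ and $N\in\NN$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take conflations $N\xr{i}X\xr{r}W\dto$ and $W\xr{\ell}Y\to N'\dto$ with
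$N,N'\in\NN$, and let the first one realize $\delta$. We show
$\ell r\in\RR\circ\LL$.

(a) The cone $N''$ of $ai$ lies in $\NN$. Apply the dual of
\cite[Proposition 3.15]{NP} to the inflations $i$ and $ai$. We obtain conflations
$X\xr{m}E\to N''\dto$ and $I\to E\xr{e}W\dto$ with $em=r$, the second of which
realizes $a_*i_*\delta=0$. Thus we may take $E=W\oplus I$ and $e=\sm{1&0}$. Then
$\ell r=\sm{1&0}\circ(\ell\oplus1_I)m$ lies in $\RR\circ\LL$.

(b) Write $\delta=\ell^*\delta'$, and realize $\delta'$ by $N\to E\xr{r'}Y\dto$.
Apply (ET4)$^\op$ to the deflations $E\to Y\to N'$. We obtain conflations
$X'\xr{\ell'}E\to N'\dto$ and $N\to X'\xr{r''}W\dto$ with $r'\ell'=\ell r''$, the
second of which realizes $\ell^*\delta'=\delta$. Hence $r=r''x$ for an isomorphism
$x$, and $\ell r=r'(\ell'x)$.
\end{proof}

\begin{corollary}\label{cor:EL}
Suppose that $\NN$ satisfies {\upshape(EL1)--(EL3)}. Then $S$ is saturated, and
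the exact localization induces an isomorphism $\M(\CC)/\M_\NN\iso\M(\CC/\NN)$.
\end{corollary}
\begin{proof}
(EL1) and (EL3) imply the hypotheses of Lemma \ref{lem:O} and of its dual. Hence
(O) and (O$^\op$) hold. Together with Lemma \ref{lem:basic} (4), they show that
every morphism in $\ov S$ is a monomorphism and an epimorphism. Condition
\ref{cond:NOS} holds by Fact \ref{fact:NOS}, so (W) holds. Moreover, $S$ satisfies
2-out-of-3 by (N2) and Lemma \ref{lem:basic} (5). Now apply Theorems \ref{thm:iso}
and \ref{thm:monoid}.
\end{proof}

Recall from \cite[Proposition 2.1]{GNP} that $\CC$ is \emph{hereditary} if and
only if $\E(x,C)$ is surjective for every inflation $x$ and every object $C$.

\begin{corollary}\label{cor:WIC}
Suppose that $\CC$ is weakly idempotent complete, and that one of
{\upshape(i)--(iii)} in Theorem {\upshape\ref{thm:A} (2)}, or its dual, holds.
Then the conclusions of Theorems \ref{thm:iso} and \ref{thm:monoid} hold.
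\end{corollary}
\begin{proof}
In case (i), deflations are epimorphisms, so Lemma \ref{lem:O} gives (O). In cases
(ii) and (iii), we obtain (F) from Lemma \ref{lem:F} (a) and (b) respectively.
\end{proof}

\begin{example}
\leavevmode
\begin{enumerate}
\item A biresolving subcategory satisfies (W) by Fact \ref{fact:NOS} (3) and (F)
by Lemma \ref{lem:F} (a). With Corollary \ref{cor:EL}, this shows that Theorem
\ref{thm:monoid} contains both cases of \cite[Corollary 4.28]{ES}.
\item Let $\NN$ be an idempotent complete, left or right s-filtering subcategory
of a weakly idempotent complete exact category $\CC$, in the sense of \cite{Sch}.
By definition, $\NN$ is a Serre subcategory satisfying Lemma \ref{lem:O} (a) or
its dual. By \cite[Proposition 1.16]{Sch}, the sequences isomorphic to images of
conflations form an exact structure on $\CC[S^{-1}]$. Thus \eqref{eq:main} holds
for Schlichting's quotient.
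\end{enumerate}
\end{example}

\section{Localization of hereditary categories}\label{sec:4}

In this section we construct exact localizations without Condition
\ref{cond:NOS}. We fix a triangulated category $\TT$, a subcategory $\CC$ closed
under extensions and direct summands, and a thick subcategory $\NN$ of $\CC$
satisfying
\begin{equation}\label{eq:H}
  \TT(\CC,\NN[i])=0=\TT(\NN,\CC[i])\qquad\text{for all $i\ge2$}.
\end{equation}
The category $\CC$ is weakly idempotent complete. Since $\TT(\NN,\NN[2])=0$, Lemma
\ref{lem:F} (b) gives (F). Thus the results of Section \ref{sec:3} apply.

\subsection{Comparison with a Verdier quotient}
We write $\mathcal{X}*\mathcal{Y}$ for the subcategory of objects $E$ admitting a
triangle $X\to E\to Y\to X[1]$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$. Put
\[
  \UU:=\bigcup_{a\le b}\NN[a]*\NN[a+1]*\cdots*\NN[b].
\]
Let $\UU_{\le b}$ and $\UU_{\ge a}$ be the unions with $b$ and $a$ fixed
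respectively, so that $\UU=\UU_{\le0}*\UU_{\ge1}$. For $i<j$ we have
$\TT(\NN[i],\NN[j+1])=0$, whence $\NN[j]*\NN[i]\subseteq\NN[i]*\NN[j]$. As
$\NN*\NN=\NN$, it follows that $\UU$ is a triangulated subcategory of $\TT$. This
way of filtering $\UU$ is modeled on silting reduction \cite{IY}.

Let $\pi\colon\TT\to\TT/\UU$ be the Verdier quotient. It inverts $S$, and
$\pi(f)=0$ holds if and only if $f$ factors through $\UU$.

\begin{lemma}\label{lem:kill}
Let $X,Y\in\CC$.
\begin{enumerate}
\item For each $a\colon X\to U$ with $U\in\UU_{\ge1}$, there is $r\in\RR$ with
$ar=0$.
\item For each $b\colon U\to Y$ with $U\in\UU_{\le-1}$, there is $\ell\in\LL$ with
$\ell b=0$.
\item For each $a\colon X\to U$ with $U\in\UU$, there is $r\in\RR$ such that $ar$
factors through $\UU_{\le0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $U\in\NN[1]*\UU_{\ge2}$ and $\TT(X,\UU_{\ge2})=0$. Hence $a$ factors
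through a morphism $X\to N[1]$ with $N\in\NN$. Complete it to a triangle
$N\to X'\xr{r}X\to N[1]$. Then $r\in\RR$ and $ar=0$. The proof of (2) is dual, and
(3) follows from (1) and $\UU=\UU_{\le0}*\UU_{\ge1}$.
\end{proof}

\begin{lemma}\label{lem:verdier}
Let $X,Y\in\CC$ and $d\in\{0,1\}$.
\begin{enumerate}
\item For each $\varphi\colon\pi X\to\pi Y[d]$, there are $r\colon X'\to X$ in
$\RR$, $\ell\colon Y\to Y'$ in $\LL$ and $f\colon X'\to Y'[d]$ in $\TT$ with
$\pi(\ell[d])\,\varphi\,\pi(r)=\pi(f)$.
\item Let $f\colon X\to Y[d]$ satisfy $\pi(f)=0$. Then there are $r\in\RR$ and
$\ell\in\LL$ such that $\ell fr\equiv0$ if $d=0$, and $\ell[1]fr=0$ if $d=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $\varphi=\pi(s)^{-1}\pi(g)$ with $g\colon X\to Z$ and a triangle
$Y[d]\xr{s}Z\to U\to Y[d+1]$ with $U\in\UU$. By Lemma \ref{lem:kill} (3), there is
$r\colon X'\to X$ in $\RR$ such that $X'\xr{gr}Z\to U$ factors through some
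$U_1\to U$ with $U_1\in\UU_{\le0}$. The homotopy pullback along $U_1\to U$ gives a
triangle
\[
  Y[d]\xr{s_1}Z_1\longrightarrow U_1\xr{c}Y[d+1]
\]
and $z\colon Z_1\to Z$ with $zs_1=s$. Since it is a weak pullback, $gr=zg_1$ for
some $g_1$. Thus $\varphi\,\pi(r)=\pi(s_1)^{-1}\pi(g_1)$. As
$U_1[-d-1]\in\UU_{\le-1}$, Lemma \ref{lem:kill} (2) gives $\ell\in\LL$ with
$\ell[d+1]c=0$. Then $\ell[d]=hs_1$ for some $h$, and we take $f=hg_1$.

(2) The morphism $f$ factors through $\UU$. By Lemma \ref{lem:kill} (3), some $fr$
with $r\in\RR$ factors through a morphism $b\colon U_1\to Y[d]$ with
$U_1\in\UU_{\le0}$. If $d=1$, apply Lemma \ref{lem:kill} (2) to $b[-1]$. If $d=0$,
take a triangle $U'\to U_1\to N\to U'[1]$ with $U'\in\UU_{\le-1}$ and $N\in\NN$.
Applying Lemma \ref{lem:kill} (2) to $U'\to U_1\xr{b}Y$, we find $\ell\in\LL$ such
that $\ell b$ factors through $N$.
\end{proof}

\subsection{Existence of the exact localization}
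Let $\DD$ be the full subcategory of $\TT/\UU$ whose objects are exactly those of
$\CC$, and let $Q\colon\CC\to\DD$ be the restriction of $\pi$.

\begin{theorem}\label{thm:hered}
Assume \eqref{eq:H}. Then the following hold.
\begin{enumerate}
\item Up to isomorphism, $\DD$ is closed under extensions in $\TT/\UU$, and hence
it is extriangulated. Moreover, $Q$ is a quotient functor by $\NN$.
\item $Q$ is the exact localization of $\CC$ by $\NN$.
\item $\Ker Q=\NN$, and $Q$ induces an isomorphism $\M(\CC)/\M_\NN\iso\M(\DD)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma \ref{lem:verdier} (1) with $d=1$, each triangle
$\pi Y\to E\to\pi X\to\pi Y[1]$ with $X,Y\in\CC$ is isomorphic to the image of a
triangle $Y'\to E'\to X'\to Y'[1]$ with $X',Y'\in\CC$. Here $E'\in\CC$. This proves
the first claim and Definition \ref{def:quot} (ii).

The induced functor $\CC[S^{-1}]\to\DD$ is additive and bijective on objects. It
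is full by Lemma \ref{lem:verdier} (1) with $d=0$. If it annihilates
$\gamma(s)^{-1}\gamma(f)\gamma(r)^{-1}$, then $\pi(f)=0$, and Lemma
\ref{lem:verdier} (2) gives $\gamma(f)=0$. By Proposition \ref{prop:fractions}
(1), it is therefore an isomorphism of categories.

(2) Let $(F,\theta)$ be an exact functor on $\CC$ annihilating $\NN$, where
$\theta$ is its natural transformation on extensions. As $F$ inverts $S$, there is
a unique functor $F'$ on $\DD$ with $F'Q=F$, and it is additive. It remains to
extend $\theta$.

Let $\varphi\colon\pi X\to\pi Y[1]$. By Lemma \ref{lem:verdier} (1), it has a
\emph{representative} $(r,\ell,\delta)$, by which we mean $r\colon X'\to X$ in
$\RR$, $\ell\colon Y\to Y'$ in $\LL$ and $\delta\in\E(X',Y')$ with
$\pi(\ell[1])\varphi\pi(r)=\pi(\delta)$. Naturality forces us to put
\[
  \theta'(\varphi):=(F(\ell)^{-1})_*(F(r)^{-1})^*\theta(\delta),
\]
which proves uniqueness.

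If $u$ and $w$ are morphisms in $\CC$ with $ru\in\RR$ and $w\ell\in\LL$, then the
\emph{refinement} $(ru,w\ell,w_*u^*\delta)$ is a representative giving the same
value. By Lemma \ref{lem:basic} (2), any two representatives have refinements with
the same $r$ and $\ell$. If they represent the same $\varphi$, they become equal
after a further refinement by Lemma \ref{lem:verdier} (2). Thus $\theta'$ is well
defined. Choosing common $r$ and $\ell$ also shows that it is additive.

For $a\colon X_1\to X$ in $\CC$, take a square $ra'=ar_1$ with $r_1\in\RR$. Then
$(r_1,\ell,a'^*\delta)$ represents $\varphi\pi(a)$, so
$\theta'(\varphi\pi(a))=F(a)^*\theta'(\varphi)$. The other variable is dual. Since
the morphisms of $\DD$ are compositions of images of morphisms of $\CC$ and their
inverses, $\theta'$ is natural.

Finally, let $Y'\xr{x}E\xr{y}X'$ realize $\delta$. By \cite[Proposition 3.7]{NP},
the pair $(Q(x\ell),Q(ry))$ realizes $\varphi$, and the pair $(F(x\ell),F(ry))$
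realizes $\theta'(\varphi)$. Thus $(F',\theta')$ is exact.

(3) This follows from (1) and Theorem \ref{thm:monoid}.
\end{proof}

The hypothesis \eqref{eq:H} holds for every thick subcategory $\NN$ when $\CC$ is a
hereditary abelian category and $\TT=\Db(\CC)$. It also does when $\CC$ is the
category of complexes in degrees $-1$ and $0$ in $\TT=\Kb(\proj\Lambda)$ for a ring
$\Lambda$.

\begin{example}\label{ex:A3}
Let $\CC$ be the category of finite-dimensional representations of
$1\leftarrow2\leftarrow3$ over a field, with simple, projective and injective
objects $S_i$, $P_i$ and $I_i$. The object $P_2$ has composition factors $S_1$ and
$S_2$, and $\NN:=\add P_2$ is thick. Theorem \ref{thm:hered} gives
\[
  \M(\CC/\NN)\iso\N^3/\N(1,1,0)\iso\Z\oplus\N .
\]

However, (N3) fails. Consider the surjections $r\colon P_3\to S_3$ and
$f\colon P_3\to I_2$, the first of which is in $\RR$. Every morphism in $\LL$ splits
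since $P_2$ is projective. Every monomorphism $P_2^a\to I_2\oplus P_2^b$ splits,
since its component $P_2^a\to P_2^b$ is injective on the socle. Hence all morphisms
in $S$ starting at $I_2$ are invertible in $\ov\CC$, and (N3) would make $\ov f$
factor through $\ov r$. This is impossible, as $\CC(S_3,I_2)=0$ while $\ov f\ne0$
by $\CC(P_3,P_2)=0$.
\end{example}

\section{Non-saturated localizations}\label{sec:5}

In this section we examine what happens without Condition \ref{cond:new}.

\subsection{A general presentation}
Under Condition \ref{cond:NOS} alone, the missing relations come from direct
summands of morphisms in $S$. The matrix manipulation below is of the kind
familiar from universal localization of rings \cite{Coh}.

\begin{proposition}\label{prop:summand}
Assume Condition \ref{cond:NOS}. Then $Q(f)$ is invertible if and only if
$f\oplus f'\in S$ for some morphism $f'$. Moreover, $\M(\CC/\NN)$ is the quotient
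of $\M(\CC)$ by the relations $[X]=[Y]$ for all such $f\colon X\to Y$.
\end{proposition}
\begin{proof}
The ``if'' part is clear. If $Q(f)$ is invertible, the two calculi of fractions and
Lemma \ref{lem:basic} (5) give $g$ and $h$ with $gf,fh\in S$. Then
\[
  m:=\sm{fh&f\\0&gf}=\sm{1&0\\0&gf}\sm{1&f\\0&1}\sm{fh&0\\0&1}\in S
  \quad\text{and}\quad
  \sm{1&0\\-g&1}\,m\,\sm{1&0\\-h&1}=\sm{0&f\\-gfh&0}.
\]
Hence $f\oplus gfh\in S$. Every isomorphism in $\CC/\NN$ has the form
$Q(s)^{-1}Q(f)$ with $s\in S$ and $Q(f)$ invertible. Thus objects isomorphic in
$\CC/\NN$ have the same class modulo the given relations, and we conclude as in the
proof of Theorem \ref{thm:monoid}.
\end{proof}

\subsection{Failure of the localization formula}
We now show that these additional relations are needed.

\begin{theorem}\label{thm:counter}
Let $G$ be an abelian group, and put
$M_G:=\{(0,0)\}\cup(\Z_{>0}\times G)\subseteq\Z\oplus G$. There are a
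Krull--Schmidt extriangulated category $\CC$ and a Serre subcategory $\NN$ with the
following properties.
\begin{enumerate}
\item Condition \ref{cond:NOS} holds, $\Ker Q=\NN$, and every morphism in $\ov S$
is a monomorphism and an epimorphism.
\item The homomorphism $\M(\CC)/\M_\NN\to\M(\CC/\NN)$ is isomorphic to the first
projection $M_G\to\N$.
\item The homology of $\K_0(\NN)\to\K_0(\CC)\to\K_0(\CC/\NN)$ is isomorphic to $G$.
\end{enumerate}
\end{theorem}

The idea is to cut out a non-saturated class of morphisms by an additive
invariant, as for Thomason's dense subcategories \cite{Tho}. We then adjoin a
factorization $s=\ell r$ for each generator $s$ of this class, so that the cocone
of $r$ and the cone of $\ell$ are indecomposable even when $s$ is not.

\begin{proof}
Fix a field $k$, and put $D:=k[[t]]$ and $K:=k((t))$.

\smallskip
\emph{Step 1: an additive category $\PP$.}
Let $\PP_0$ be the category of finite formal direct sums of objects $X_g$
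($g\in G$), where $\PP_0(X_g,X_h)$ is $D$ for $g=h$ and $tD$ otherwise. Morphisms
are matrices, composed by multiplication. Put $\chi(X_g):=(1,g)\in\Z\oplus G$, and
extend $\chi$ additively. Let $\{s_i\colon A_i\to B_i\}_{i\in I}$ be the set of all
morphisms in $\PP_0$ such that
\[
  \chi(A_i)=\chi(B_i)\ne0,\qquad\det s_i\ne0,\qquad
  \text{all entries of $s_i$ lie in $tD$}.
\]
Adjoin objects $W_i$ ($i\in I$) with the following sets of matrices as morphisms,
where $A\in\PP_0$:
\begin{gather*}
  \PP(A,W_j):=\PP_0(A,A_j),\qquad \PP(W_i,A):=\PP_0(B_i,A)\,s_i,\\
  \PP(W_i,W_j):=
  \begin{cases}
    \PP_0(B_i,A_j)\,s_i & (i\ne j),\\
    \PP_0(B_i,A_i)\,s_i\oplus k\cdot1 & (i=j).
  \end{cases}
\end{gather*}
These sets are closed under multiplication. Let $\PP$ be the resulting category of
finite direct sums of the $X_g$ and the $W_i$. Let $r_i\colon A_i\to W_i$ be the
identity matrix and $\ell_i\colon W_i\to B_i$ the matrix $s_i$, so that
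$s_i=\ell_ir_i$.

The ring $\PP(W_i,W_i)$ is local, because $1+hs_i$ has the inverse
$1-(1+hs_i)^{-1}hs_i$. The $X_g$ and the $W_i$ are pairwise non-isomorphic, because
for any two of them, all morphisms in at least one direction vanish modulo $t$.
Thus $\PP$ is Krull--Schmidt, and we extend $\chi$ to $\PP$ by
$\chi(W_i):=\chi(A_i)$. The definitions give the following two properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item For an indecomposable $P\in\PP$, the maps
\[
  r_i\circ-\colon\PP(P,A_i)\to\PP(P,W_i),\qquad
  -\circ\ell_i\colon\PP(B_i,P)\to\PP(W_i,P)
\]
are injective. Their cokernels are $k$ if $P=W_i$ and zero otherwise.
\item For $P,P'\in\PP$ and any matrix $m$ over $K$ of the appropriate size, we have
$t^nm\in\PP(P,P')$ for all large $n$.
\end{enumerate}

\smallskip
\emph{Step 2: the category $\CC$ and its conflations.}
Let $\TT:=\Kb(\PP)$. Let $N_i$ be the complex $A_i\xr{r_i}W_i$ in degrees $0,1$, and
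let $N_i'$ be the complex $W_i\xr{\ell_i}B_i$ in degrees $-1,0$. We have triangles
\begin{equation}\label{eq:tri}
  N_i\to A_i\xr{r_i}W_i\to N_i[1],\qquad W_i\xr{\ell_i}B_i\to N_i'\to W_i[1].
\end{equation}
Let $\NN\subseteq\TT$ consist of the finite direct sums of the $N_i$ and the $N_i'$,
and let $\CC$ consist of the objects $P\oplus N$ with $P\in\PP$ and $N\in\NN$.

We compute $\TT(Z,X[1])$ for $X$ and $Z$ among the $X_g$, $W_i$, $N_i$ and $N_i'$.
For an indecomposable $P\in\PP$, property (a) shows that
\begin{equation}\label{eq:hom0}
  \TT(P,N_i)=0=\TT(N_i',P),
\end{equation}
and that $\TT(P,N_i[1])$ and $\TT(N_i',P[1])$ are $k$ if $P=W_i$ and zero
otherwise. The following chain maps are all null-homotopic.
\begin{itemize}
\item A chain map $N_j\to N_i[1]$ is a morphism $A_j\to W_i$, and it factors through
$r_i$.
\item A chain map $N_j'\to N_i'[1]$ is a morphism $W_j\to B_i$, and it factors
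through $\ell_j$.
\item A chain map $N_j'\to N_i[1]$ is, up to sign, a pair $a\colon W_j\to A_i$ and
$b\colon B_j\to W_i$ with $r_ia=b\ell_j$. We have $b=r_ih$ for some $h$, and then
$a=h\ell_j$ by (a).
\end{itemize}
All remaining groups vanish for degree reasons.

Thus, for $X,Z\in\CC$, an element of $\TT(Z,X[1])$ is a family of matrices over
$k$. For each $i$, one matrix joins the summands $W_i$ of $Z$ to the summands $N_i$
of $X$, and another joins the summands $N_i'$ of $Z$ to the summands $W_i$ of $X$.
Distinct matrices involve disjoint sets of summands, so automorphisms of $X$ and
$Z$ bring all of them to rank normal form at once. Therefore \emph{every triangle
with end terms in $\CC$ is isomorphic to a direct sum of a split triangle and
copies of \eqref{eq:tri}}. In particular, $\CC$ is closed under extensions in
$\TT$, and hence is extriangulated.

Applying $\TT(-,N_i)$ and $\TT(N_i',-)$ to the respective triangles in
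\eqref{eq:tri}, we find that $N_i$ and $N_i'$ have endomorphism ring $k$. Thus $\CC$
is Krull--Schmidt. Extend $\chi$ to $\TT$ by alternating sums. It is additive on
triangles, and $\chi(P\oplus N)=\chi(P)$ for $P\in\PP$ and $N\in\NN$. Hence
$\chi(\CC)=M_G$ and $\NN=\{X\in\CC\mid\chi(X)=0\}$. Since $0$ is the only invertible
element of $M_G$, the subcategory $\NN$ is Serre.

By \eqref{eq:hom0}, the functor $\PP\to\ov\CC$ is an equivalence. Regarding matrices
as $K$-linear maps, we obtain a functor
\[
  V\colon\CC\to\ov\CC\simeq\PP\to\md K,
\]
which is faithful on $\ov\CC$. The matrices $r_i$ and $\ell_i$ are invertible over
$K$, so $V$ sends conflations to short exact sequences.

\smallskip
\emph{Step 3: the class $S$.}
We claim that
\begin{equation}\label{eq:S}
  S=\{f\colon X\to Y\mid\text{$V(f)$ is invertible and $\chi(X)=\chi(Y)$}\}.
\end{equation}
The right hand side contains $\LL$ and $\RR$, and hence $S$. Conversely, let $f$
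belong to the right hand side. The inclusion $P\to P\oplus N$ and the projection
$P\oplus N\to P$ lie in $S$ for $N\in\NN$. Thus by Lemma \ref{lem:basic} (5), we may
assume that $f$ is a morphism in $\PP$.

If a component of $f$ between indecomposable summands is invertible, then
$f\iso1\oplus f'$, and $f'$ again belongs to the right hand side. So we may assume
that there is no such component. Then each component $W_i\to W_i$ has zero scalar
part. By the definition of $\PP$, this gives $f=rh\ell$, where $\ell$ is a direct
sum of identities and morphisms $\ell_i$, $r$ is a direct sum of identities and
morphisms $r_i$, and $h$ is in $\PP_0$. We have $\ell\in\LL$ and $r\in\RR$, so $h$
belongs to the right hand side of \eqref{eq:S}. After splitting off its invertible
components, $h$ becomes either $0\to0$ or one of the $s_j=\ell_jr_j$. Hence $h\in S$
and $f\in S$.

\smallskip
\emph{Step 4: Condition \ref{cond:NOS}.}
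(N1) and (N2) follow from \eqref{eq:S}, as $\chi$ is invariant under isomorphisms
in $\ov\CC$. Since $V$ is faithful on $\ov\CC$, the morphisms in $\ov S$ are
monomorphisms and epimorphisms. This gives the cancellation conditions in (N3).

For the Ore conditions we may work in $\PP$. Given $s\colon P\to P'$ in $S$ and
$f\colon P\to P''$, property (b) shows that $t^nfs^{-1}$ and $t^n1_{P''}$ are
morphisms in $\PP$ for large $n$. The latter lies in $S$, and
$(t^nfs^{-1})s=(t^n1_{P''})f$. The other Ore condition is proved in the same way.

For (N4), we show that $\ov f\colon X\to Y$ has the form $\ov{uxs}$ with $s,u\in S$
and $x$ an inflation if and only if
\[
  \text{$V(f)$ is injective and $\chi(Y)-\chi(X)\in M_G$}.
\]
This suffices for inflations, since the latter condition is closed under
compositions. Necessity follows from Step 2 and \eqref{eq:S}. For sufficiency, we
may assume $X,Y\in\PP$. Choose $C\in\PP$ with $\chi(C)=\chi(Y)-\chi(X)$. By (b),
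there is $c\colon C\to Y$ such that $\sm{f&c}$ is invertible over $K$. Then
$\sm{f&c}\in S$, and $f$ is its composition with the inflation $X\to X\oplus C$.
Deflations are treated in the same way, using the condition that $V(f)$ is
surjective and $\chi(X)-\chi(Y)\in M_G$.

\smallskip
\emph{Step 5: the monoids.}
The functor $\CC/\NN\to\md K$ induced by $V$ is essentially surjective. It is
faithful by the calculus of fractions, and full by (b). Hence it is an equivalence,
and $\Ker Q=\Ker V=\NN$. This completes the proof of (1).

By Fact \ref{fact:NOS} (1), the dimension over $K$ is additive on conflations in
$\CC/\NN$, so it gives $\M(\CC/\NN)\iso\N$. On the other hand, $\chi$ induces a
surjection $\M(\CC)/\M_\NN\to M_G$. If $P,P'\in\PP$ satisfy $\chi(P)=\chi(P')$, then
for large $n$ the scalar matrix $t^n$ is a morphism $P\to P'$ in $S$, by (b) and
\eqref{eq:S}. Thus this surjection is injective, which proves (2).

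Passing to group completions, the map from the cokernel of
$\K_0(\NN)\to\K_0(\CC)$ to $\K_0(\CC/\NN)$ is the projection $\Z\oplus G\to\Z$. This
proves (3).
\end{proof}

In Theorem \ref{thm:counter}, both alternatives of (W) hold. Hence (W) alone does
not suffice in Theorem \ref{thm:monoid}. The next example shows that (W) cannot be
omitted either.

\begin{example}
Let $k$ be a field and $\chi$ the Euler characteristic on $\Db(\md k)$. Consider the
extension-closed subcategory $\CC:=\{X\mid\chi(X)\ge0\}$ and its Serre subcategory
$\NN:=\{X\mid\chi(X)=0\}$. Both $\LL$ and $\RR$ consist of all morphisms between
objects with the same Euler characteristic, so (F) holds. Every $X\in\CC$ is a
retract of $X\oplus X[1]\in\NN$. Hence the exact localization exists, has only zero
objects, and is a quotient functor. But $\chi$ maps $\M(\CC)/\M_\NN$ onto $\N$.

The conflations $N\to0\to N[1]\dto$ show that $\NN$ is the smallest Serre
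subcategory of $\CC$. Thus this example also answers \cite[Question 6.6 (2)]{ES} in
the negative.
\end{example}

\section{Questions}\label{sec:6}

The hypotheses of Theorem \ref{thm:monoid} are sufficient for \eqref{eq:main}, and
we do not claim that they are necessary. Since the category in Theorem
\ref{thm:counter} is built inside a homotopy category, it is natural to ask about
exact categories.

\begin{question}
Let $\NN$ be a Serre subcategory of an exact category satisfying Condition
\ref{cond:NOS}. Is \eqref{eq:main} an isomorphism?
\end{question}

For hereditary categories, the ambient triangulated category was needed only for
the existence of the localization.

\begin{question}
Does every thick subcategory of a weakly idempotent complete hereditary
extriangulated category admit a quotient functor?
\end{question}

\end{document}
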